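\documentclass[journal,10pt,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ga}{\gamma_{\bar R}}
\newcommand{\gb}{\gamma_{2\bar R}}

\title{A short proof of the improper signaling threshold for the SISO Z-interference channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Lameiro, Santamar\'ia and Schreier on the Pareto boundary of the single-antenna Z-interference channel (Z-IC) with Gaussian inputs and interference treated as noise. The theorem states that improper signaling is needed exactly when the cross gain exceeds an explicit threshold, and it identifies the optimal circularity coefficient. We describe the interference by the trace and the determinant of its augmented covariance matrix. In these coordinates the objective is affine, and the rate constraint bounds the determinant by a convex function of the trace. The optimum is therefore attained at an endpoint of an interval, and the threshold is read off from the slope of a chord. The proof takes no derivatives and never solves for the tolerable power as a function of the circularity coefficient.
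\end{abstract}

\section{Introduction}\label{sec:intro}
Among complex random variables of a given power, the proper Gaussian one has the largest entropy \cite{Neeser}. This makes it the best input to a point-to-point Gaussian channel, but it also makes it a harmful interferer. An improper signal, which is correlated with its conjugate, divides its power unevenly between two real dimensions and leaves the quieter one to other users. Such signals increase the degrees of freedom of the three-user interference channel \cite{Cadambe} and enlarge the rate region of the two-user channel when interference is treated as noise \cite{Ho,Zeng}.

For the Z-IC, in which only one receiver suffers interference, the gain is known exactly. Kurniawan and Sun \cite{Kurniawan} found the strategy with the largest sum rate. Lameiro, Santamar\'ia and Schreier \cite{LSS} then determined the whole Pareto boundary, showing that impropriety pays off if and only if the cross gain is above a closed-form threshold. Later work treats imperfect channel knowledge \cite{Soleymani} and shows that the gain disappears when powers as well as rates may be averaged over time \cite{HU17,HU20}. As in \cite{LSS}, we consider a single transmit strategy without such averaging.

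The proof in \cite{LSS}, which is the only one we know, takes the circularity coefficient of the interferer as its variable. It solves the rate constraint for the power, which requires a case analysis of the roots of a quadratic. It then differentiates the resulting rate on each of two branches, and finally compares the candidates through further quadratic inequalities. We take the interference power as the variable instead, which gives two simplifications.

\begin{itemize}
\item Both branches of the rate constraint are captured by one function, an affine term plus a squared positive part. Its convexity is evident and replaces the analysis of derivatives.
\item The optimum is found by comparing two endpoints. The thresholds of \cite{LSS} for this comparison turn out to be a value and a fixed point of one monotone chord slope.
\end{itemize}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states two lemmas and the theorem. Section~\ref{sec:dis} discusses the solution and its relation to earlier work, and Section~\ref{sec:conc} concludes. The appendices contain the proofs, which rely only on the standard rate formulas.

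\section{System model}\label{sec:model}
\subsection{Preliminaries of improper complex random variables}
A zero-mean complex random variable $s$ has \emph{variance} $p=\operatorname{E}[|s|^2]$ and \emph{complementary variance} $\tilde p=\operatorname{E}[s^2]$. The pairs that can occur are those with $|\tilde p|\le p$ \cite{Schreier}. For $p>0$, the \emph{circularity coefficient} is $\kappa=|\tilde p|/p\in[0,1]$. The variable is \emph{proper} if $\tilde p=0$, \emph{improper} otherwise, and \emph{maximally improper} if $\kappa=1$. Its augmented covariance matrix, that is, the covariance matrix of $(s,s^*)$, has trace $2p$ and determinant $p^2-|\tilde p|^2$.

We write $(u)_+=\max(u,0)$ and $\gamma_u=2^u-1$.

\subsection{System description}
In standard form, the single-input single-output (SISO) Z-IC is
\begin{equation}
y_1=s_1+\sqrt{a}\,s_2+n_1,\qquad y_2=s_2+n_2,
\end{equation}
where $a\ge0$ is the cross gain, denoted $a_{12}$ in \cite{LSS}. The noises are proper Gaussian with unit variance. The input $s_i$ is Gaussian with variance $p_i\le P_i$, complementary variance $\tilde p_i$ and circularity coefficient $\kappa_i$, where $P_1,P_2>0$. Inputs and noises are independent. We describe the interference at receiver~1 by
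\begin{equation}
x=ap_2,\qquad t=a|\tilde p_2|=\kappa_2x .
\end{equation}
When interference is treated as noise, the rates are given by \cite{Zeng}
\begin{align}
2^{2R_1}&=\frac{(1+x+p_1)^2-|\tilde p_1+a\tilde p_2|^2}{(1+x)^2-t^2},\label{eq:R1gen}\\
2^{2R_2}&=(1+p_2)^2-|\tilde p_2|^2 .\label{eq:R2gen}
\end{align}
The rate region is the set of pairs $(R_1,R_2)$ obtained from $|\tilde p_i|\le p_i\le P_i$, $i=1,2$.

\section{Pareto boundary of the rate region}\label{sec:main}
\begin{definition}
A point of the rate region is \emph{Pareto-optimal} if neither rate can be increased within the region without decreasing the other.
\end{definition}

We begin, as in \cite{LSS}, by eliminating user~1, whose parameters do not affect $R_2$. The smallest value of $|\tilde p_1+a\tilde p_2|$ for a given $p_1$ is $(t-p_1)_+$. With this choice, \eqref{eq:R1gen} increases with $p_1$. Hence $p_1=P_1$, and
\begin{align}
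2^{2R_1}&=\frac{(1+x+P_1)^2-(t-P_1)_+^2}{(1+x)^2-t^2}\label{eq:R1}\\
&=\max_{0\le w\le P_1}\Big(1+\frac{P_1+w}{1+x-t}\Big)\Big(1+\frac{P_1-w}{1+x+t}\Big).\label{eq:prod}
\end{align}
The second form holds because the product has numerator $(1+x+P_1)^2-(t-w)^2$. Every Pareto-optimal point now arises from the problem
\begin{align*}
\mathcal P:\quad&\underset{p_2,\kappa_2}{\text{maximize}}&&R_2,\\
&\text{subject to}&&0\le p_2\le P_2,\quad 0\le\kappa_2\le1,\\
&&&R_1\ge\bar R=\alpha\log_2(1+P_1),
\end{align*}
for some $\alpha\in[0,1]$. We say that improper signaling is \emph{required} if no solution of $\mathcal P$ has $\kappa_2=0$.

The extreme values of $\alpha$ are trivial, and the threshold formulas below are undefined there. For $\alpha=0$, user~2 sends a proper signal at full power. For $\alpha=1$, \eqref{eq:prod} forces $x=0$. From now on, $0<\alpha<1$.

Since $x\pm t=ap_2(1\pm\kappa_2)$, \eqref{eq:prod} shows that $R_1$ is nonincreasing in $p_2$ for fixed $\kappa_2$. The \emph{tolerable power} $q(\kappa_2)\in(0,\infty]$ is thus well defined by
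\begin{equation}\label{eq:q}
R_1\ge\bar R\iff p_2\le q(\kappa_2).
\end{equation}
It appears in the statement of the theorem, but we will not need a general formula for it.

Let $r=2^{\bar R}\in(1,1+P_1)$, so that $\ga=r-1$ and $\gb=r^2-1$, and put
\begin{equation}
A=\frac{P_1}{\ga}-1,\qquad B=\frac{2P_1}{\gb}-1,\qquad C=P_1+B .
\end{equation}
Then $A>0$ and
\begin{equation}\label{eq:ABC}
A-B=\frac{P_1}{r+1}=\frac{C-A}{r},
\end{equation}
so $B<A<C$. For $t=0$ we have $2^{R_1}=1+P_1/(1+x)$, so a proper interferer meets the rate constraint if and only if $x\le A$. The first lemma describes what happens at larger powers.

\begin{lemma}\label{lem:m}
Define the convex function
\begin{equation}\label{eq:m}
m(x)=2Bx-B^2+r^{-2}(C-x)_+^2 .
\end{equation}
For $x\ge A$ and $0\le t\le x$,
\begin{equation}\label{eq:constraint}
R_1\ge\bar R\iff x^2-t^2\le m(x).
\end{equation}
Moreover, $m(A)=A^2$ and $m(x)<x^2$ for $x>A$.
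\end{lemma}
\begin{proof}
See Appendix~\ref{app:m}.
\end{proof}

The same determinant $x^2-t^2$ governs the objective, since \eqref{eq:R2gen} gives
\begin{equation}\label{eq:R2}
a^2\,2^{2R_2}=a^2+2ax+(x^2-t^2).
\end{equation}
User~2 should therefore take $x^2-t^2=m(x)$, and what remains is to maximize the convex function $a^2+2ax+m(x)$ over an interval with left endpoint $A$. A point $x>A$ is better than $A$ exactly when $a$ exceeds
\begin{equation}\label{eq:theta}
\theta(x)=-\frac12\cdot\frac{m(x)-m(A)}{x-A}.
\end{equation}
Chord slopes of a convex function are nondecreasing, so $\theta$ is nonincreasing.

It remains to relate $\theta$ to the thresholds of \cite{LSS}. These are
\begin{equation}\label{eq:iota}
\iota(\alpha)=\frac{(P_1-\ga)^2}{(\gb-\ga)\big(\sqrt{\gb-2P_1}-\ga\big)^2}
\end{equation}
if $2P_1<\gb$, with $\iota(\alpha)=0$ otherwise, and
\begin{equation}\label{eq:nu}
\nu(\alpha)=\begin{cases}
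\eta(\alpha)\qquad\text{if }\eta(\alpha)\ge P_1/P_2+a_I,\\[3pt]
\dfrac{\ga(2\gb+1)-P_1(2\ga+1)}{\ga\,[P_2+2(\gb+1)]}\quad\text{otherwise},
\end{cases}
\end{equation}
where $a_P=A/P_2$, $a_I=B/P_2$ and
\begin{multline}\label{eq:eta}
\eta(\alpha)=\tfrac12\Big[a_P-P_2a_I\\
+\sqrt{(a_P-P_2a_I)^2+2P_2(a_I^2+a_P^2)}\Big].
\end{multline}

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item[(i)] There is $x_1\in(A,\infty]$ such that, for $x\ge A$, we have $m(x)\ge0$ if and only if $x\le x_1$. If $2P_1\ge\gb$, then $x_1=\infty$. Otherwise, $x_1$ is finite, $m(x_1)=0$ and $\theta(x_1)=\iota(\alpha)$.
\item[(ii)] If $aP_2>A$, then $a>\theta(aP_2)$ if and only if $a>\nu(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:theta}.
\end{proof}

The two lemmas yield the main result of \cite{LSS}.

\begin{theorem}[{\cite[Theorem~1]{LSS}}]\label{th:main}
Let $\iota(\alpha)$ and $\nu(\alpha)$ be given by \eqref{eq:iota} and \eqref{eq:nu}, and let
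\begin{equation}
\rho(\alpha)=\max\left[\frac1{P_2}\Big(\frac{P_1}{\ga}-1\Big),\,\nu(\alpha)\right].
\end{equation}
Improper signaling is required in $\mathcal P$ if and only if
\begin{equation}\label{eq:threshold}
a>\max[\iota(\alpha),\rho(\alpha)].
\end{equation}
In that case the solution is unique, and its circularity coefficient is
\begin{equation}\label{eq:kappa}
\kappa_2=\begin{cases}1&\text{if }q(1)\le P_2,\\
\kappa_{\max}&\text{otherwise},\end{cases}
\end{equation}
where $\kappa_{\max}$ is the least $\kappa$ with $P_2\le q(\kappa)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\section{Discussion and numerical example}\label{sec:dis}
\subsection{Optimal strategies}
The proof gives the improper optimum in a single formula. With $\hat x=\min(aP_2,x_1)$,
\begin{equation}
p_2=\frac{\hat x}{a},\qquad \kappa_2=\sqrt{1-\frac{m(\hat x)}{\hat x^2}} .
\end{equation}
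The two cases of \eqref{eq:kappa} correspond to the two constraints that can end the interval, namely $\kappa_2\le1$ and $p_2\le P_2$.

The two pieces of $m$ correspond to the behavior of user~1, who is maximally improper exactly when $\hat x\ge C$. Equality in \eqref{eq:constraint} reads $(1-\kappa_2)x=B$ for $x\ge C$, and $(1+x+P_1)^2=r^2[(1+x)^2-\kappa_2^2x^2]$ for $x\le C$. The two branches of $q$ in \cite[Lemma~1]{LSS} come from solving these equations for $x=aq(\kappa_2)$.

\subsection{Properties of the threshold}
Each term in \eqref{eq:threshold} has its own meaning. The condition $a>a_P$ says that proper signaling leaves some of the power budget unused. The condition $a>\iota(\alpha)$ compares the proper point with the maximally improper endpoint, and $a>\nu(\alpha)$ compares it with the full-power endpoint. The auxiliary threshold $\mu(\alpha)=1-P_1/(\gb-\ga)$ of \cite[Lemma~3]{LSS} is the limit of $\theta(x)$ as $x$ decreases to $A$.

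For example, let $P_1=7/2$, $P_2=3$ and $r=3$. Then $A=3/4$, $C=27/8$, $x_1=3/2$, and $\theta(x)=(33-4x)/72$ on $(A,C]$. We obtain $a_P=1/4$ and $\iota=\theta(3/2)=3/8$, while $a=\theta(3a)$ gives $\nu=11/28$. Improper signaling is thus required exactly for $a>11/28$. At $a=1/2$, the optimum is $p_2=3$, $\kappa_2=1$, with $2^{2R_2}=7$, whereas proper signaling reaches $25/4$.

\subsection{Relationship to previous work}
Theorem~\ref{th:main}, the problem $\mathcal P$ and the elimination of user~1 are due to \cite{LSS}. Two steps of our argument also have precursors there. First, \cite[Lemma~2]{LSS} shows by differentiation that the rate along the constraint keeps increasing once it has started to increase. Here this is a consequence of convexity in $x$. Second, \cite[Appendix~D]{LSS} notices that the proper power is a root of one of the quadratics in the final comparison. The chord slope \eqref{eq:theta} removes this root in all cases at once.

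The product \eqref{eq:prod} is the familiar view of a complex channel as two real ones \cite{Kurniawan,HU20}. For an interfered user restricted to proper signaling, a threshold was obtained in \cite{LSScr}. In that setting, \cite[Section~III]{LSSmac} writes the rate constraint as a bound on $a^2p_2^2(1-\kappa_2^2)$, which is our determinant, before converting it into a power limit. What we add is the observation that this bound is the convex function \eqref{eq:m} when user~1 adapts its signal, and the derivation of the theorem from that fact.

\section{Conclusion}\label{sec:conc}
We have reproved the characterization of the Pareto boundary of the SISO Z-IC with improper signaling. Once the interference is described by its power and its determinant, each boundary point is the maximum of a convex function on an interval. The two endpoints are the two possible optimal strategies, and the chord between them gives the threshold.

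\appendices

\section{Proof of Lemma~\ref{lem:m}}\label{app:m}
Put $z=x-B$, so that $C-x=P_1-z$. Since $1+x-z=2P_1/(r^2-1)$, we have $1+x-z+2P_1=r^2(1+x-z)$. Multiplying by $1+x+z$ gives, for every real $x$,
\begin{equation}\label{eq:key}
(1+x+P_1)^2-(P_1-z)^2=r^2\big[(1+x)^2-z^2\big].
\end{equation}
Now let $x\ge A$, so that $z>0$. By \eqref{eq:R1} and \eqref{eq:key}, $R_1\ge\bar R$ is equivalent to
\begin{equation}\label{eq:psi}
\psi(t):=r^2t^2-(t-P_1)_+^2\ \ge\ r^2z^2-(P_1-z)^2 .
\end{equation}
As $r>1$, the function $\psi$ is strictly increasing on $[0,\infty)$. If $z\ge P_1$, the right-hand side is $\psi(z)$, so \eqref{eq:psi} says $t\ge z$. If $z<P_1$, the right-hand side is less than $r^2P_1^2=\psi(P_1)$, so replacing $\psi(t)$ by $r^2t^2$ does not change the solution set. In both cases, \eqref{eq:psi} is equivalent to
\begin{equation}
t^2\ge z^2-r^{-2}(P_1-z)_+^2=x^2-m(x),
\end{equation}
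which proves \eqref{eq:constraint}. The middle expression is strictly increasing in $z>0$, and it vanishes at $x=A$ by \eqref{eq:ABC}. This proves the remaining claims.

\section{Proof of Lemma~\ref{lem:theta}}\label{app:theta}
By \eqref{eq:m} and \eqref{eq:key},
\begin{equation}\label{eq:mleft}
m(x)=r^{-2}(1+x+P_1)^2-1-2x\quad\text{for }x\le C .
\end{equation}

(i) If $2P_1\ge\gb$, then $0\le B<A$, so $m(x)\ge B(2x-B)\ge0$ for all $x\ge A$. Otherwise $B<0$, so $m$ is strictly decreasing. As $m(A)>0>B(2C-B)=m(C)$, it has a unique zero $x_1\in(A,C)$.

Write $g=\ga=r-1$ and $\delta=\sqrt{\gb-2P_1}$. By \eqref{eq:mleft}, $1+x_1+P_1=r\sqrt{1+2x_1}$, that is, $(r-\sqrt{1+2x_1})^2=\delta^2$. Since $1+2x_1<1+2P_1<r^2$, it follows that $\sqrt{1+2x_1}=r-\delta$. Thus $2x_1=(g-\delta)(g-\delta+2)$, while $2A=(g-\delta)(g+\delta)/g$. Subtracting gives $2(x_1-A)=r(g-\delta)^2/g$, and hence
\begin{equation}
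\theta(x_1)=\frac{A^2}{2(x_1-A)}=\frac{(P_1-g)^2}{rg\,(g-\delta)^2}=\iota(\alpha),
\end{equation}
because $gA=P_1-g$ and $rg=\gb-\ga$.

(ii) By \eqref{eq:theta}, \eqref{eq:mleft} and \eqref{eq:m},
\begin{equation}\label{eq:thetaexp}
\theta(x)=\begin{cases}
1-\dfrac{2+2P_1+A+x}{2r^2},&x\le C,\\[8pt]
\dfrac{A^2+B^2-2Bx}{2(x-A)},&x\ge C .
\end{cases}
\end{equation}
Use the first line to define $\theta$ also for $x\le A$. Then $\theta$ is continuous and nonincreasing on $\mathbb R$. So the equation $u=\theta(uP_2)$ has exactly one real solution $u^*$, and $a>\theta(aP_2)$ if and only if $a>u^*$. We show that $u^*=\nu(\alpha)$.

In the range $uP_2\ge C$, the equation reads
\begin{equation}
u^2-(a_P-P_2a_I)\,u-\tfrac12P_2(a_I^2+a_P^2)=0 ,
\end{equation}
whose only positive root is $\eta(\alpha)$. This root lies in that range exactly when $\eta(\alpha)\ge C/P_2=P_1/P_2+a_I$, and then $u^*=\eta(\alpha)$. Otherwise the range contains no solution, so the first line of \eqref{eq:thetaexp} applies and gives
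\begin{equation}
u^*=\frac{2r^2-2-2P_1-A}{P_2+2r^2}.
\end{equation}
Substituting $r^2=\gb+1$ and $A=P_1/\ga-1$ yields the second line of \eqref{eq:nu}.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}
If $aP_2\le A$, proper signaling at full power is feasible, and it is optimal by \eqref{eq:R2gen}. Condition \eqref{eq:threshold} fails as well, since $a\le a_P\le\rho(\alpha)$.

Assume then that $aP_2>A$, that is, $a>a_P$. The best feasible proper signal is $(x,t)=(A,0)$, and by \eqref{eq:R2} it is strictly better than every signal with $x<A$. For $x\ge A$, Lemma~\ref{lem:m} shows that some $t\in[0,x]$ meets the rate constraint if and only if $m(x)\ge0$, that is, $x\le x_1$. The least such $t$ satisfies $x^2-t^2=m(x)$, and it is the unique best choice by \eqref{eq:R2}. Hence $\mathcal P$ amounts to maximizing
\begin{equation}
G(x)=a^2+2ax+m(x)
\end{equation}
over $A\le x\le\hat x$, where $\hat x=\min(aP_2,x_1)>A$.

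Since $G$ is convex, either the proper point $A$ is a maximizer, or $G(\hat x)>G(A)$ and $\hat x$ is the unique maximizer. Now
\begin{equation}
G(\hat x)-G(A)=2(\hat x-A)\,[a-\theta(\hat x)],
\end{equation}
so improper signaling is required if and only if $a>\theta(\hat x)$. As $\theta$ is nonincreasing, this means that $a>\theta(aP_2)$ and, when $x_1$ is finite, $a>\theta(x_1)$. By Lemma~\ref{lem:theta}, these conditions are $a>\nu(\alpha)$ and $a>\iota(\alpha)$, the latter being automatic when $x_1=\infty$. Together with $a>a_P$, this is \eqref{eq:threshold}.

Finally, taking $t=x$ in \eqref{eq:constraint} shows that $q(1)=x_1/a$. If $q(1)\le P_2$, then $\hat x=x_1$ and $m(\hat x)=0$, so $\kappa_2=1$. Otherwise $\hat x=aP_2$, so $p_2=P_2$ and $\kappa_2$ is the least coefficient that meets the rate constraint at this power. By \eqref{eq:q}, this is $\kappa_{\max}$. \hfill$\square$

\end{document}
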